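\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\cR{\mathcal R}

\begin{document}

\title{Cycles through $2k$ Prescribed Vertices\\ in $k$-Connected $k$-Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(k)$ be the largest integer $m$ such that every set of at most $m$ vertices in a $k$-connected $k$-regular graph lies on a cycle. Dirac's theorem gives $f(k)\ge k$. Li and Yang recently proved $f(k)\ge k+\lfloor k/100\rfloor$, confirming a conjecture of H\"aggkvist and Mader.

We show that regularity at least doubles Dirac's bound: for all sufficiently large $k$,
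$$f(k)\ge 2k.$$
By a construction of McCuaig and Rosenfeld, this is within a factor of three of the truth whenever $4$ divides $k$. The main step shows that a minimal set lying on no cycle forces a dense, almost regular bipartite structure, however large and sparse the host graph is.
\end{abstract}

\maketitle

\section{Introduction}

A basic theme of graph theory is that connectivity forces cycles through prescribed vertices. Dirac~\cite{Dirac} proved in 1960 that any $k\ge2$ vertices of a $k$-connected graph lie on a common cycle. This is best possible, as the larger class of $K_{k,k+1}$ shows. In this paper we ask how much more is true when the graph is also $k$-regular. A vertex set is \emph{cyclable} if some cycle contains it. For $k\ge3$, we write $f(k)$ for the largest $m$ such that every set of at most $m$ vertices in every $k$-connected $k$-regular graph is cyclable.

Regularity is known to have a strong effect on cycles. Jackson~\cite{Jackson} showed that every $2$-connected $k$-regular graph on at most $3k$ vertices is Hamiltonian. K\"uhn, Lo, Osthus and Staden~\cite{KLOS1,KLOS2} raised this to $4k$ for large $3$-connected graphs, and Gruslys and Letzter~\cite{GL} found optimal cycle partitions of dense regular graphs. These results concern graphs with $O(k)$ vertices, whereas the definition of $f(k)$ places no bound on the order. See~\cite{Gould} for a survey of cycles through prescribed elements.

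The nine-point theorem of Holton, McKay, Plummer and Thomassen~\cite{HMPT} gives $f(3)=9$. In general, the graphs of Meredith~\cite{Meredith} show that $f(k)\le10k-11$. McCuaig and Rosenfeld~\cite{MR} improved this to $6k-4$ for $k\equiv0\pmod4$ and to $8k-5$ for $k\equiv2\pmod4$.

The lower bounds have stayed close to Dirac's. Holton~\cite{Holton} proved $f(k)\ge k+4$ in 1982. Twenty years later, H\"aggkvist and Mader~\cite{HM} obtained $f(k)\ge k+\lfloor\sqrt k/3\rfloor$ and conjectured that $f(k)-k$ has order $k$. Li and Yang~\cite{LY} recently proved this conjecture with the bound $f(k)\ge k+\lfloor k/100\rfloor$.

Our main result raises the gain over Dirac's bound from $k/100$ to $k$.

\begin{theorem}\label{thm:main}
There exists $k_0$ such that the following holds for all $k\ge k_0$. If $G$ is a $k$-connected $k$-regular graph, then every set of at most $2k$ vertices of $G$ lies on a cycle.
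\end{theorem}

Thus $2k\le f(k)\le 6k-4$ for all large multiples $k$ of $4$. We do not determine $f(k)$ asymptotically, and our proof gives no explicit value of $k_0$.

The proofs in~\cite{HM,LY} take a cycle through all prescribed vertices but one and use a variant of Woodall's hopping lemma~\cite{Woodall}. With only slightly more than $k$ prescribed vertices, most of them can be exchanged with the missing vertex in a single step, and this exposes an almost complete bipartite structure. With $2k$ prescribed vertices, that argument guarantees almost no exchanges. We follow long sequences of exchanges instead, and we use many parallel copies of each exchange to keep the cycle connected.

Section~\ref{sec:overview} outlines the proof, and Section~\ref{sec:tools} gives two rerouting lemmas. Section~\ref{sec:hop} finds the bipartite structure near one prescribed vertex, and Section~\ref{sec:global} turns it into a global dichotomy. Section~\ref{sec:cover} covers the prescribed vertices outside this structure. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and close with some questions in Section~\ref{sec:conclusion}.

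\section{Proof overview}\label{sec:overview}

Suppose that Theorem~\ref{thm:main} fails for infinitely many $k$. For each such $k$, fix a counterexample $G=(V,E)$ and an inclusion-minimal non-cyclable set $T$ with $|T|\le 2k$. By Dirac's theorem, $|T|>k$. The vertices of $T$ are called \emph{terminals}. We keep this notation throughout.

\subsection*{Tight sets}
The model obstruction is a set $X$ whose deletion leaves about $|X|$ pieces that contain terminals. Each piece sends at least $k$ edges to $X$, so the pieces use up almost all edges at $X$. We call an approximate version of this a tight set. Take a cycle through $T-v$, open it at two places reached from $v$, and keep moving the two loose ends. The positions available to an end form a dense digraph on $O(k)$ nodes. A minimal closed set of this digraph gives a tight set, and a count of edges shows that $v$ is attached to it.

\subsection*{The global dichotomy}
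Tight sets are closed under unions, so one tight set $X$ nearly separates every terminal from all the others. The pieces and $X$ form an almost regular bipartite graph. Since $|T|\le2k$, this graph is either a robust expander or splits into two almost complete halves. This parallels the robust component structure of~\cite{KLOS1}.

\subsection*{The exact count}
The remaining terminals must be covered by paths that do not use too many vertices of $X$, and here an error of one is too much. As in~\cite{KLOS2,GL}, regularity supplies the correction: a piece with fewer than $k$ edges to $X$ has other edges, and these allow us to merge pieces. Following an idea of Reed~\cite{Reed}, we take an optimal cover that favours cycles over paths.

\medskip
\noindent\textbf{Notation.}
Every object below is a sequence indexed by $k$. We fix a non-principal ultrafilter on the values of $k$, take all limits along it, and assert statements for a set of $k$ in it. Every set is then either \emph{small}, of size $o(k)$, or \emph{large}, of size $\Omega(k)$. We use \emph{diagonalization} freely: if every finite part of a countable list of requirements can be met, then the whole list can be met.

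We write $N(W)$ for the set of vertices outside $W$ with a neighbour in $W$, and $N[W]=W\cup N(W)$. Every nonempty $W\subseteq V$ satisfies
\begin{equation}\label{eq:conn}
|N(W)|\ge\min\{k,|V\setminus W|\}.
\end{equation}
A \emph{fan} from $t$ to a set $W\not\ni t$ is a family of paths from $t$ to $W$ that are disjoint apart from $t$ and have no inner vertex in $W$. By Menger's theorem there is one with $\min\{k,|W|\}$ paths. On an oriented cycle, $p^+$ is the successor of $p$, arcs are written $[p,q]$, $(p,q]$ and so on, and a \emph{segment} is a closed arc between consecutive terminals. Deleting $(p,q)$ means deleting the edges and inner vertices of $[p,q]$.

\section{Insertion and Rotation}\label{sec:tools}

A \emph{stretch} is a path with no terminal as an inner vertex. The \emph{surplus} of a fan to a path or cycle $P$ is its number of paths minus the least number of stretches of $P$ that cover its ends. A fan of surplus at least $\theta$ contains such a fan with at most $2\theta$ paths. The first lemma is a robust form of the use of insertible vertices, as in Ainouche~\cite{Ainouche}.

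\begin{lemma}\label{lem:insert}
There is no cycle that misses exactly $j\ge0$ terminals and to which each missed terminal has a fan of surplus at least $20^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. The case $j=0$ holds because $T$ is not cyclable. Let $j\ge1$ and $\theta=20^j$, and take fans with at most $2\theta$ paths each. Fix a missed terminal $t$. Call a stretch between two cyclically consecutive ends of its fan a gap. There are at least $\theta$ gaps. For each other missed terminal, fewer than six gaps have more than $\theta/3$ ends of its fan in their interior. Choose a gap for which this happens for no terminal, and replace it by the two fan paths through $t$.

For each terminal that is still missed, discard its paths that ended inside the gap, and stop the others when they first meet the new path. The new path is covered by $j+1$ stretches, and at most two stretches of a smallest cover have been split. So the surplus is still at least $2\theta/3-j-3\ge20^{j-1}$, contrary to the induction hypothesis.
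\end{proof}

The second lemma is a version of P\'osa's lemma~\cite{Posa} in which only some vertices must be kept. Let $P$ be a path from $b$ to $a$. Some of its edges may be \emph{virtual}, meaning that they are added to $G$. Suppose that some vertices of $P$ are \emph{marked}, including $a$, $b$ and the ends of all virtual edges. A \emph{section} is a subpath between consecutive marked vertices that is not a virtual edge.

\begin{lemma}\label{lem:rotate}
Let $a\in D\subseteq V$. Let $h$ be the number of sections meeting $D$ plus the number of marked vertices in $D$. Then there is a set $R$ with $a\in R\subseteq D$ and $|N(R)\cap D|\le2h$ such that the following holds. For every $r\in R$, some path from $b$ to $r$ within $V(P)\cup D$ contains all marked vertices, all virtual edges and all sections disjoint from $D$.
\end{lemma}

\begin{proof}
We allow three moves on a path starting at $b$. We may delete its last vertex if that vertex is unmarked. We may extend it to a vertex of $D$. Finally, if its last vertex is adjacent to a vertex $y\in D$ on it, we may add this edge and delete the edge following $y$, provided that the latter is not virtual. Let $R^*$ be the set of last vertices of the paths obtainable from $P$, and let $R=R^*\cap D$. Only the bound on $|N(R)\cap D|$ needs proof.

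Let $y\in N(R)\cap D$ be unmarked, and take an obtainable path ending at a neighbour of $y$. As $y\notin R^*$, it lies on this path and was never added, so $y\in P$. Either an edge of $P$ at $y$ has already been deleted, or the third move at $y$ deletes one. In both cases a neighbour of $y$ on $P$ lies in $R^*$.

Next, every maximal subpath $J$ of $P$ inside $R^*$ contains a marked vertex. Indeed, when the last vertex first enters $J$, exactly one edge of $P$ meeting $J$ has been deleted. If $J$ had no marked vertex, repeating the first move would lead along $P$ out of $J$, contradicting maximality. Hence each section contains at most two unmarked vertices of $N(R)\cap D$.
\end{proof}

\section{The Local Structure: Tight Sets}\label{sec:hop}

A set $X\subseteq V$ is \emph{tight} if there are at least $|X|-o(k)$ disjoint connected vertex sets, called \emph{regions}, each containing a terminal and having $o(k)$ neighbours outside $X$. It is \emph{strongly tight} if the regions can be chosen disjoint from $X$. This section proves the following.

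\begin{proposition}\label{prop:hop}
Let $v\in T$, let $C$ be a cycle through $T-v$, and let $S$ be the set of ends of a large fan from $v$ to $C$. Then some strongly tight set contains a large subset of $S$.
\end{proposition}

We first define a digraph of possible moves. We then show that dense families of walks in it give paths in $G$, and finally we examine a minimal closed set.

\subsection*{Darts}
Orient $C$. The paths of the given fan are the \emph{legs}, and $L_a$ is the leg ending at $a\in S$. A \emph{pocket} is a component of $G-V(C)-v$. It is \emph{busy} if it meets more than $k^{3/4}$ legs, so at most $k^{1/4}$ pockets are busy. A \emph{link} is a chord of $C$, or a path with both ends on $C$ and its interior in a pocket.

A \emph{dart} records a place where $C$ may be cut. Each terminal $w$ on $C$ gives an \emph{ordinary} dart with \emph{base} $w$ and \emph{gate} $[w,w')$, where $w'$ is the next terminal. Each $a\in S$ gives a further dart, called a \emph{root}, with base $a$ and gate $\{a\}$.

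Put $\mu=\lfloor\log\log k\rfloor$ and $\sigma=\lceil k^{1/100}\rceil$. Let $d$ be a dart with base $w$. For $z$ after $w$, let $P_z$ be the path $C-(w,z]$, extended by $L_w$ if $d$ is a root. Let $q(d)$ be the first $z$ such that $(w,z]$ contains $\mu$ terminals, or contains a terminal $t(d)$ with no fan of surplus at least $\sigma$ to $P_z$. If the second alternative holds, $d$ is \emph{live}. The \emph{block} of $d$ is $[w,q(d)]$. The terminals in $(w,q(d))$ are \emph{pending} for $d$. By the choice of $q(d)$, each has a fan of surplus at least $\sigma$ to $C-(w,q(d))$, again extended by $L_w$ for a root. Fix such a fan with at most $2\sigma$ paths.

A link \emph{jumps} a vertex $y$ of the gate if it joins $[w,y)$ to $(y,q(d)]$. Let $x(d)$ be the last vertex of the gate that no link jumps, and put
$$I(d)=(x(d),q(d)].$$
Let $F(d)$ be the union of $I(d)$ and all pockets adjacent to it. For a root we use the components of $G-V(C)-V(L_w)$ in place of pockets. An \emph{exit} of $d$ is a vertex of $N(F(d))\cap V(C)$. A \emph{connector} of $d$ is a path from $I(d)$ to an exit with its interior in $F(d)\setminus V(C)$. We draw an \emph{arrow} from $d$ to each ordinary dart whose gate contains an exit of $d$. A dart \emph{avoids} a set if neither $F(d)$ nor, for a root, its leg meets that set.

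Every live dart sends $k-o(k)$ arrows. Indeed, a fan of $k-\mu$ paths from $t(d)$ to $P_{q(d)}$ has surplus less than $\sigma$, so it reaches $k-o(k)$ gates. Each of its paths that avoids $v$ and $x(d)$ stays in $F(d)$ until its last vertex.

Two darts are \emph{independent} if no segment that meets the block of one also meets the block, or contains an end of a fixed fan, of the other. A segment contains at most one vertex of $S$, since otherwise $v$ could be inserted. So there are $O(k\sigma\mu^2)$ dependent pairs. After deleting $o(k)$ darts, we may assume that each dart is independent of all but $k^{1/10}$ others.

\begin{lemma}\label{lem:repair}
Suppose that a cycle $C'\ni v$ arises from $C$ by deleting $O(1)$ open arcs, each inside the block of a dart, and adding $O(1)$ paths. Then it is impossible that every missed terminal is pending for one of these darts and has all paths of its fixed fan meeting $C'$.
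\end{lemma}

\begin{proof}
Stop each fan path at its first vertex on $C'$. This vertex is the original end, or lies in the block, or lies on an added path. Hence $O(\mu)$ further stretches suffice to cover the new ends, and the surplus is at least $\sigma-O(\mu)$. Only $O(\mu)$ terminals are missed, so Lemma~\ref{lem:insert} applies.
\end{proof}

An \emph{opening} at two vertices $p,p'$ of $C$ is a path through $v$ with ends $p^+$ and $p'^+$, obtained as follows. Delete from $C$ the edges $pp^+$ and $p'p'^+$ and one open arc in the block of each of $O(1)$ \emph{auxiliary} darts, and then add $O(1)$ paths. The auxiliary darts will always be independent of each other and of all other darts under discussion, and the leg of an auxiliary root is always added. Lemma~\ref{lem:repair} has the following consequences.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Two pockets adjacent to $v$ cannot be adjacent to two distinct vertices, one each, in the block of an ordinary dart.
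\item\label{A2} If $a$ is a root, then $F(a)$ meets no leg.
\item\label{A3} There is no opening at $p,p'$ with $p$ before $p'$ in the block of a dart $d$. Here, if $d$ is a root, we assume that the opening contains its leg.
\end{enumerate}
For \ref{A1} and \ref{A2}, a violation would let us replace an arc of the block by a path through $v$. For \ref{A3}, we would delete $(p,p')$ and restore the edge $p'p'^+$.

\subsection*{From walks to openings}
An arrow $a\to w$ is \emph{clean} if $a$ has no exit in $I(w)$ and no busy pocket is adjacent to $(p,q(w)]$, where $p$ is the first exit of $a$ in the gate of $w$. A set of darts is \emph{tame} if
\begin{itemize}
\item all its darts are live, and $F(d)$ contains no busy pocket when $d$ is ordinary;
\item each vertex lies in $F(d)$ for only $o(k)$ of its darts $d$, and for at most one of its roots.
\end{itemize}
Any given non-busy pocket is avoided by all but $o(k)$ darts of a tame set.

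A \emph{scheme} is a digraph of bounded size formed by two walks from a node $v$ to two \emph{target} nodes $\tau$ and $\tau'$. The first walk is $v,a_0,\dots,a_{j-1},\tau$, with $j\ge0$. The second begins with $v,a_0,\dots,a_{j-1}$ and continues in one of three ways.
\begin{description}
\item[Type 1] It goes directly to $\tau'$.
\item[Type 2] Here $j\ge1$. It enters a directed cycle of new nodes, goes round at least twice, and then leaves to $\tau'$.
\item[Type 3] It visits one new node $b$, and then continues as in type 2.
\end{description}
We identify the targets with two fixed disjoint arcs of $C$, each inside the block of a fixed dart. A \emph{placement} assigns darts from a tame set to the inner nodes. The out-neighbours of $v$ receive roots, and the edges between inner nodes receive clean arrows. A dart preceding a target must have a specified connector ending in that target. If $v$ precedes a target, then a path from $v$ to it is fixed, which is a leg or runs through a non-busy pocket. In type 3 we also require a node $c$ of the directed cycle such that $b,\tau,c$ always appear on $C$ in this cyclic order. A scheme with $n$ inner nodes is \emph{dense} if it has $\Omega(k^n)$ placements.

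\begin{lemma}\label{lem:scheme}
A dense scheme gives an opening at some $p\in\tau$ and $p'\in\tau'$, each an end of a specified connector or fixed path. Its auxiliary darts can be any one of $\Omega(k^N)$ tuples of length $N$, for some constant $N$.
\end{lemma}

\begin{proof}
Cut $C$ into a large constant number of arcs with about equally many darts. By the pigeonhole principle, we may assume that the darts of different nodes lie in fixed disjoint arcs that avoid the targets. Replace each inner node by a \emph{class} of as many copies as it has visits. Repeated use of H\"older's inequality, as in~\cite{Erdos}, gives $\Omega(k^N)$ assignments of darts to the $N$ copies such that every transversal is a placement. Fix one connector for each arrow.

For all but $o(k^N)$ assignments, the darts are independent of each other and of the target darts. Moreover, the connectors of different darts are disjoint and avoid the two paths from $v$. To see this, consider a connector of an ordinary dart that runs through a pocket $Q$. Then $Q$ is not busy. If the connector leads to an auxiliary dart, that dart avoids $Q$ because the arrow is clean. Every other auxiliary dart avoids $Q$ for all but $o(k)$ of its possible values. Connectors of roots are disjoint from each other by tameness, and from all legs by \ref{A2}. Finally, a fixed path from $v$ excludes only $o(k)$ darts.

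Take such an assignment. By following the two walks, give each auxiliary dart $d$ one incoming connector or leg and one outgoing connector. The former ends at or before $x(d)$ and the latter starts after $x(d)$. Delete the open arc between them, and call this the cut at $d$. Cut also at $p$ and $p'$, and add a temporary edge $p^+p'^+$. The result is a disjoint union of cycles. Among all ways of choosing the connectors along edges of the scheme, take one with the fewest cycles.

Two connectors that leave the same class, or enter the same class, lie on one cycle. Otherwise exchanging their heads would merge two cycles. The cuts of a class are consecutive on $C$. So if a class has at least two members, the arc between two consecutive cuts joins an outgoing connector to an incoming connector or leg. In types 1 and 2 it follows that all connectors lie on the cycle through $v$. Every remaining arc of $C$ ends at a connector or at a path from $v$, so there is only one cycle.

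In type 3, the same argument shows that the paths entering $b$ and $\tau$ lie on a cycle $Z_1$, that the connector leaving $b$ and both arcs next to any cut of $c$ lie on a cycle $Z_2$, and that there is no third cycle. Suppose that $Z_1\ne Z_2$. As we go round $C$, the cycle can change only at the cuts of $b$, $\tau$ and $\tau'$. It must change strictly between $b$ and $\tau$, and again strictly between $c$ and $b$. Both changes cannot occur at $\tau'$. So there is only one cycle in this case too. Deleting the temporary edge gives the opening.
\end{proof}

Two darts $d,d'$ \emph{touch} if $I(d)$ and $I(d')$ intersect, or are joined by a link that avoids the leg of each root among $d,d'$.

\begin{lemma}\label{lem:touch}
Suppose that the targets of a dense scheme lie in the gates of $d$ and $d'$. Suppose that each of these darts is reached by its leg if it is a root, and otherwise along a clean arrow at the last exit in its gate. Then $d$ and $d'$ do not touch, and $\tau'\not\subseteq I(d)$.
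\end{lemma}

\begin{proof}
Consider an opening at $p,p'$ from Lemma~\ref{lem:scheme}. By \ref{A3}, the arcs $(p,q(d)]\supseteq I(d)$ and $(p',q(d')]\supseteq I(d')$ are disjoint, and $p'\notin I(d)$. Suppose that a link joins these arcs and avoids the legs of $d,d'$. Choose such a link $J$, with ends $z,z'$, so that no such link joins $(p,z)$ to $(p',z')$. Let the choice of $J$ depend only on $z,z'$.

We may arrange that the interior of $J$ misses the opening. This is clear if $J$ is a chord or both darts are roots. Otherwise $J$ runs through a pocket $Q$, which is not busy by cleanness. If $d$ is a root, then $J$ misses all legs by \ref{A2}. If both darts are ordinary, then \ref{A1} shows that at most one pocket adjacent to $v$ ever occurs as $Q$, and we exclude the roots whose legs meet it. The dart whose connector ends at $p$ avoids $Q$, because otherwise $z$ would be a later exit of that dart. The same holds at $p'$. Given these darts, each other auxiliary dart avoids $Q$ for all but $o(k)$ of its values.

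Now delete $(p,z)$ and $(p',z')$ and add $J$. Suppose that a path in the fixed fan of a terminal in $(p,z)$ misses the resulting cycle. Then it ends in $(p',z')$, so it contains a link between the two deleted arcs. This contradicts the choice of $J$. The same holds for $(p',z')$, so Lemma~\ref{lem:repair} gives a contradiction.
\end{proof}

For a set $A$ of darts, let $\Gamma(A)$ consist of the darts receiving at least $\eta k$ arrows from $A$, where $\eta\to0$ sufficiently slowly. Then only $o(k^2)$ arrows from $A$ end outside $\Gamma(A)$, while every large subset of $\Gamma(A)$ receives $\Omega(k^2)$ arrows from $A$. Let $U_0$ be the set of roots, and put $U_{j+1}=\Gamma(U_j)$.

\begin{lemma}\label{lem:levels}
For each fixed $j$, the set $U_j$ is tame after the deletion of a small set, and all but $o(k^2)$ arrows from $U_j$ are clean.
\end{lemma}

\begin{proof}
We use induction on $j$, so assume the statement for all smaller indices. Call $d\in U_j$ \emph{$\delta$-reached} if it ends at least $\delta k^j$ walks $a_0,\dots,a_{j-1},d$ along clean arrows with $a_i\in U_i$. Every large subset of $U_j$ has a large $\delta$-reached subset for some fixed $\delta>0$. There is a constant $r=r(\delta)$ such that, among any $r$ darts that are $\delta$-reached, two extend $\Omega(k^j)$ common walks. Their gates are then the targets of a dense scheme of type 1.

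\smallskip\noindent\textbf{Step 1: tameness.}
By Lemma~\ref{lem:touch} and \ref{A2}, the sets $F(a)$ of the roots are disjoint, and
\begin{equation}\label{eq:share}
\text{each vertex lies in $F(d)$ for fewer than $r(\delta)$ of the $\delta$-reached darts $d\in U_j$.}
\end{equation}
Hence each vertex lies in $F(d)$ for $o(k)$ darts $d\in U_j$. If $d$ is not live, then $I(d)$ contains $\mu\to\infty$ terminals, so \eqref{eq:share} shows that there are $o(k)$ such darts. If $j\ge1$, then all but $o(k)$ darts $d\in U_j$ receive a clean arrow, and for these $F(d)$ contains no busy pocket.

\smallskip\noindent\textbf{Step 2: busy pockets.}
For an ordinary dart $w$, let $z(w)$ be the last vertex of its block that is adjacent to a busy pocket, if there is one. Suppose that for $\Omega(k^2)$ arrows $a\to w$ from $U_j$, the dart $a$ has an exit in the gate of $w$ before $z(w)$. Then there is a large set of darts $w$, each ending $\Omega(k^{j+1})$ walks from $U_0$ that are clean up to a last arrow of this kind. Choose $\ell=\lfloor\sqrt k\rfloor$ of them that are pairwise independent and have $z(w)$ adjacent to the same busy pocket $Q$. As above, there is a constant $r$ such that any $r$ of them include two that give a dense scheme of type 1.

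For each root $a$ whose leg meets $Q$, the set $Q\cap(V(L_a)\cup F(a))$ is connected. These sets are disjoint, and by \ref{A2} all other roots avoid $Q$. Contract these sets, take a spanning tree of the contracted pocket, attach the $\ell$ vertices $z(w)$ as leaves, and prune all other leaves repeatedly. The resulting tree has fewer than $\ell$ branch vertices. It contains $\Omega(\ell)$ edge-disjoint subtrees with at least $r$ of these leaves each. One such subtree contains only $\ell+O(k/\ell)=o(k)$ contracted vertices.

So there are two darts $w,w'$ that give a dense scheme and a link from $z(w)$ to $z(w')$ through $Q$ whose interior is avoided by all but $o(k)$ roots. Ordinary auxiliary darts avoid $Q$ by tameness. Take an opening at $p,p'$ missing the interior of this link, delete $(p,z(w))$ and $(p',z(w'))$, and add the link. This contradicts Lemma~\ref{lem:repair}.

\smallskip\noindent\textbf{Step 3: late exits.}
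Suppose that $\Omega(k^2)$ of the remaining arrows from $U_j$ are not clean. Choose a dart $w$ that receives such arrows from a large set $A$ of $\delta$-reached darts, but receives only $o(k)$ unclean arrows from $U_0\cup\dots\cup U_{j-1}$. Every dart of $A$ has an exit in $I(w)$. If a large subset also has exits in $[w,x(w)]$, then a scheme of type 1 contradicts \ref{A3}. So we may assume that the exits of $A$ in the gate of $w$ all lie after $x(w)$.

Consider the pockets containing links that jump a gate vertex at or after one of these exits. They are not busy, by Step 2, and at most one is adjacent to $v$, by \ref{A1}. Discard the roots whose legs meet that one. Each of these pockets is adjacent to both the gate of $w$ and $I(w)$. By the choice of $w$, all but $o(k)$ darts of the earlier levels therefore avoid all of them.

Choose $a,a'\in A$ that are independent of each other and of $w$, and whose gates are the targets of a dense scheme of type 1. By Lemma~\ref{lem:touch}, they have internally disjoint connectors, from $z\in I(a)$ to $y$ and from $z'\in I(a')$ to $y'$, where $y$ is at or before $y'$ in the gate of $w$. Let $H$ consist of the block of $w$, these two connectors, and all links jumping a vertex of $[y,y']$. Take an opening that meets $H$ only on $C$, shorten it so that its ends are $z,z'$, and delete $(w,q(w))$. Two paths remain. Of the three ways to pair their ends $w,q(w),z,z'$, two give a single cycle.

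A vertex of $H$ separating $\{w,z\}$ from $\{q(w),z'\}$ would have to lie in $[y,y']$. But every vertex there is jumped. So Menger's theorem gives two disjoint paths in $H$ between these sets, and likewise between $\{w,z'\}$ and $\{q(w),z\}$. Hence $H$ realizes the pairing $wq(w),zz'$, which gives a single cycle, or it realizes both other pairings. Either way we contradict Lemma~\ref{lem:repair}.
\end{proof}

\subsection*{A minimal closed set}

\begin{proof}[Proof of Proposition~\ref{prop:hop}]
Call a set of darts \emph{closed} if only $o(k^2)$ arrows leave it. Let $U=U_1\cup\dots\cup U_J$, where $J\to\infty$ sufficiently slowly. Then $U$ is large and closed. By Lemma~\ref{lem:levels} we may assume that $U_0\cup U$ is tame and sends only $o(k^2)$ unclean arrows. Every large closed subset of $U$ has at least $k-o(k)$ darts. By diagonalization, choose one such set $K$ with $\lim|K|/k$ minimum.

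For every large $A\subseteq K$, the union of the sets $\Gamma^\ell(A)$ is large and closed, so it is almost all of $K$. Therefore, for fixed $\delta$, a dart sending $\delta k$ arrows to $K$ is joined to any dart receiving $\delta k$ arrows from $K$ by $\Omega(k^\ell)$ walks with $\ell$ inner darts, for some bounded $\ell$. The bound on $\ell$ and the implied constant are uniform, by diagonalization. We use this in the following form.
\begin{enumerate}
\item[$(*)$] Suppose that the part of a scheme of type 2 or 3 before its directed cycle has a dense family of placements, whose last darts send $\Omega(k)$ clean arrows to $K$. Then it extends to a dense scheme in which two chosen nodes of the cycle lie in prescribed large subsets of $K$.
\end{enumerate}

Let $j\ge0$ be least such that $U_{j+1}\cap K$ is large. Choose a large set $B\subseteq U_j\setminus K$ of $\delta$-reached darts, each sending $\Omega(k)$ clean arrows to $K$.

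For $w\in K$, consider the darts of $K$ that send an arrow to $w$. Choose $y_w$ in the gate of $w$ so that at least half of them have an exit in this gate at or before $y_w$, and at least half have one at or after $y_w$.

\begin{claim}\label{cl:unique}
For all but $o(k^2)$ arrows $a\to w$ from $B\cup K$ to $K$, the only exit of $a$ in the gate of $w$ is $y_w$.
\end{claim}

\begin{poc}
Otherwise some $w$ receives $\Omega(k)$ arrows from $K$ and, say, a large subset of $B\cup K$ has exits in its gate after $y_w$. A large subset of $K$ has exits in this gate at or before $y_w$. By $(*)$, these two parts of the gate are the targets of a dense scheme of type 2. This contradicts \ref{A3}.
\end{poc}

Call $w\in K$ \emph{popular} if it receives $\Omega(k)$ clean arrows from $K$ as in Claim~\ref{cl:unique}. Every large family of disjoint pairs in $K$ contains a pair of popular darts. For such a pair $w,w'$, the vertices $y_w,y_{w'}$ are the targets of a dense scheme of type 2. So Lemma~\ref{lem:touch} shows that, after the deletion of a small subset of $K$, the sets $F(w)$ with $w\in K$ are disjoint from each other and from
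$$X=\{y_w:w\in K\}.$$
By Claim~\ref{cl:unique}, after a further small deletion, each $w\in K$ has $k-o(k)$ exits in $X$, and its other exits lie in $o(k)$ gates. For each exit in $X$, \emph{reserve} one edge from $F(w)$ to it. Since $|X|=|K|$ and $G$ is $k$-regular, all but $o(k^2)$ edges at $X$ are reserved.

By the definition of $t(w)$, a fan through $F(w)$ from $t(w)$ to the exits outside $X$ has at most $\sigma+o(k)$ paths. By Menger's theorem, $t(w)$ lies in a connected subset of $F(w)$ with $o(k)$ neighbours outside $X$. Thus $X$ is strongly tight.

\begin{claim}\label{cl:return}
All but $o(k)$ darts of $B$ have a vertex of $X$ in their gate.
\end{claim}

\begin{poc}
Otherwise shrink $B$ so that none of its gates meets $X$. Cut $C$ into $O(1)$ arcs, each containing at most half of $K$. One arc contains $b$ and $d$, with $b$ first, for $\Omega(k^{j+2})$ tuples $(a_0,\dots,a_{j-1},b,d)$ in which $b,d\in B$ extend the same clean walk. So there is a large set $B'$ of darts $d$, each occurring in $\Omega(k^{j+1})$ such tuples. Apply $(*)$ with the node $c$ outside this arc. For every $d\in B'$ and every popular $w$, the gate of $d$ and the vertex $y_w$ are then the targets of a dense scheme of type 3. Hence $d$ and $w$ do not touch.

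On the other hand, by Claim~\ref{cl:unique} and \eqref{eq:share}, there are $\Omega(k^2)$ distinct edges from the sets $F(d)$ with $d\in B'$ to $X$. Almost all are reserved. So for a large set $K'$ of popular darts $w$, the set $F(w)$ meets some $F(d)$ with $d\in B'$. These darts do not touch, so $j=0$ and the leg of $d$ meets a pocket in $F(w)$. In particular, $v$ has a path through a non-busy pocket to a vertex $z_w\in I(w)$.

Take an arc of $C$ that contains a large part of $K'$ and at most half of $B$. Choose $w\in K'$ in it so that a large part of $K$ follows $w$ in this arc. Place $c$ in that part, and place $b$ in $B$ outside the arc. This gives a dense scheme of type 3 with targets $z_w$ and $y_w$, contrary to \ref{A3}.
\end{poc}

If $j\ge1$, then Claim~\ref{cl:return} puts a dart of $B$ in $K$, a contradiction. So $j=0$, and $X$ contains a large subset of $S$.
\end{proof}

\section{The Global Dichotomy: One or Two Sides}\label{sec:global}

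A \emph{core} of a vertex set $B$ is $B$ itself if $|B|=1$. Otherwise it is a set $B^\circ\subseteq B$ such that $G[B^\circ]$ is $k/4$-connected, each vertex of $B\setminus B^\circ$ has at least $k/4$ neighbours in $B^\circ$, and the terminals in $N(B^\circ)$ have pairwise disjoint triples of neighbours in $B^\circ$. These terminals are the \emph{satellites} of $B$. A single vertex has no satellites.

A bipartite graph with classes $\mathcal A,Y$ \emph{expands} if for every fixed $\tau>0$ there is a fixed $\nu>0$ with the following property. Whenever $\mathcal S\subseteq\mathcal A$ and $\tau k\le|\mathcal S|\le|\mathcal A|-\tau k$, at least $|\mathcal S|+\nu k$ vertices have at least $\nu k$ neighbours in $\mathcal S$.

\begin{proposition}\label{prop:global}
There are $s=o(k)$ with $s\to\infty$, a set $X\subseteq V\setminus T$, and a family $\cR$ of disjoint connected subsets of $V\setminus X$ with the following properties. Both $X$ and $\cR$ are partitioned into $r\in\{1,2\}$ \emph{sides} $X_i$ and $\cR_i$.
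\begin{enumerate}[label=(\roman*)]
\item Each terminal $t$ lies in a set $D_t$ with $D_t\cap(T\cup X)=\{t\}$ and $|N(D_t)\setminus X|\le s$.
\item Each $R\in\cR$ meets $T$, sends at most $k+s$ edges to $X$ and has a core. Both $R$ and $R^\circ$ have at most $s$ neighbours outside $X$.
\item For each side, $|X_i|$ and $|\cR_i|$ differ by at most $s/10$, and there is an expanding bipartite graph $H_i$ on $\cR_i,X_i$ of minimum degree at least $k-s$. Its edges $Rx$ represent edges of $G$ from $R^\circ$ to $x$, and these have distinct ends in $R^\circ$ if $|R|>1$.
\item If $r=2$, then $|T|\le|\cR|+s/10$.
\end{enumerate}
\end{proposition}

We begin with an observation on any tight set $X$. After discarding $o(k)$ regions, each contains at most $\sqrt k$ vertices of $T\cup X$. By \eqref{eq:conn}, each then has at least $k-o(k)$ neighbours in $X$. Since $G$ is $k$-regular, there are $|X|+o(k)$ regions, and we may assume that each region $R$ sends $k+o(k)$ edges to $X\setminus R$. Moreover, all but $o(k)$ vertices of $X$ are \emph{typical}, meaning that they are adjacent to $k-o(k)$ regions that do not contain them.

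\begin{lemma}\label{lem:union}
There is a tight set $X$ such that each terminal $t$ lies in a set $D_t$ with $D_t\cap(T\cup X)=\{t\}$ and $|N(D_t)\setminus X|=o(k)$.
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be tight, and discard all regions with more than $\sqrt k$ vertices of $T\cup X\cup X'$. If a region $R$ of $X$ meets a region $R'$ of $X'$, then $R\cap R'$ has $o(k)$ neighbours outside $X\cap X'$. So it sends at least $k-o(k)$ edges to $X\cap X'$, and there are at most $|X\cap X'|+o(k)$ such regions $R$. The other regions of $X$, together with those of $X'$, show that $X\cup X'$ is tight.

By diagonalization, choose a tight set $X$ with $\lim|X|/k$ maximum. Let $t\in T$, and let $C$ be a cycle through $T-t$. By Proposition~\ref{prop:hop} and the maximality of $X$, no large fan from $t$ to $C$ has all its ends outside $X$. So a small set $Y\not\ni t$ separates $t$ from $V(C)\setminus X$ in $G-(V(C)\cap X)$. Let $D_t$ be the component of $t$ in $G-Y-(X-t)$.
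\end{proof}

Fix this set $X$ and its regions.

\begin{lemma}\label{lem:twosided}
Only $o(k)$ regions meet $X$.
\end{lemma}

\begin{proof}
Otherwise the set $W$ of typical vertices lying in regions is large. Let $x\in W$ lie in the region $R$. Then $x$ accounts for $k-o(k)$ of the edges from $R$ to $X\setminus R$. Hence $R-x$ has $o(k)$ neighbours and must be empty. So $W\subseteq T$, and every vertex of $W$ has $k-o(k)$ neighbours in $W$.

Apply Proposition~\ref{prop:hop} to a vertex of $W$ and its edges to $W$. We obtain a strongly tight set $X'$ such that $A=X'\cap W$ is large. Let $B$ be the set of vertices of $W$ in regions of $X'$. A vertex of $A$ that is typical for $X'$ has $k-o(k)$ neighbours in $B$, and every vertex of $B$ has $k-o(k)$ neighbours in $A$. Since $A$ and $B$ are disjoint and $|T|\le2k$, both have size $k+o(k)$, and only $o(k^2)$ edges between them are missing.

Every terminal $u$ has a fan of $k$ paths to $T-u$, and at least $k/3$ of its ends lie in the same one of $A$ and $B$. We show that at least $k+1$ terminals have no such fan with $k/3$ ends in $B$. By symmetry the same holds for $A$, which gives the contradiction $|T|\ge2k+2$.

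Choose $v\in B$ with $k-o(k)$ neighbours in $A$. It is one such terminal. Let $C$ be a shortest cycle through $T-v$. No two consecutive terminals on $C$ are adjacent to $v$, so all but $o(k)$ segments join $A\cap N(v)$ to $B$. All but $o(k)$ of these are single edges. Otherwise there would be three longer ones $[p_1,q_1],[p_2,q_2],[p_3,q_3]$, disjoint and in cyclic order, such that $p_1q_2,p_2q_3,p_3q_1\in E$. Using these edges would shorten $C$. Hence all but $o(k)$ vertices of $B$ have both their neighbours on $C$ in $N(v)$.

Take a fan of $k$ paths from $v$ to $C$. The first terminals after its ends are distinct. Let $u$ be the first terminal after the end $a$, and suppose that $u$ has a fan to $T-u$ with $k/3$ ends in $B$. Let $P$ go from $v$ to $a$ along the first fan and then backwards along $C$ to $u$. Mark the terminals and apply Lemma~\ref{lem:rotate} with $D=(V\setminus T)\cup\{u\}$. Here $h=o(k)$. So we obtain a path from $v$ through $T$ that ends at a neighbour of some $b\in B$, where both neighbours of $b$ on this path lie in $N(v)$. After a rotation at $b$, the path closes to a cycle through $T$, a contradiction.
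\end{proof}

Discard the regions meeting $X$, and delete the atypical vertices from $X$. Now $X\cap T=\varnothing$. Indeed, a terminal $t\in X$ would be adjacent to $k-o(k)$ regions, and each of these would meet $N(D_t)\setminus X$.

For $\lambda=o(k)$, a \emph{$\lambda$-cell} is a set $B\subseteq V\setminus X$ that meets $T$ and for which there is a set $Y\supseteq N(B)\setminus X$ with $|Y|\le\lambda$ and $e(B,X\setminus Y)\le1.1k$. The link between few edges to $X$ and high connectivity in the next lemma also appears in~\cite[Lemma 3.3]{LY}. We use the theorem of Thomas and Wollan~\cite{TW} that in a $10j$-connected graph, any $j$ disjoint pairs of vertices can be joined by disjoint paths.

\begin{lemma}\label{lem:cell}
Every $\lambda$-cell $B$ is connected, contains $o(k)$ terminals, and has a core with at most $4\lambda$ neighbours outside $X$. Given distinct $u,u'\in B^\circ$ and a set $Q$ of satellites, some path from $u$ to $u'$ within $B^\circ\cup Q$ contains $Q\cup(T\cap B^\circ)$.
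\end{lemma}

\begin{proof}
Assume that $|B|>1$. Some vertex of $B$ sends at most $0.55k$ edges to $X\setminus Y$, so $|B|>k/3$. If fewer than $k/3$ vertices disconnected $G[B]$, then by \eqref{eq:conn} two components would each send $2k/3-o(k)$ edges to $X\setminus Y$. This is impossible, so $G[B]$ is $\lfloor k/3\rfloor$-connected. Every path in $B$ from a terminal $t$ to another terminal meets $N(D_t)\setminus X$. Hence $|B\cap T|=o(k)$.

Let $S\subseteq T\cap N(B)$ be maximal subject to $|N(S)\cap B|\le3|S|$, and put $B^\circ=B\setminus N(S)$. This removes at most $3\lambda$ vertices. By maximality and Hall's theorem, the other terminals of $N(B)$ have disjoint triples of neighbours in $B^\circ$. Triples for the terminals of $B\setminus B^\circ$ can then be chosen greedily.

For the last assertion, put each vertex of $Q$ in the middle of a path of length two whose ends lie in its triple and do not form the pair $\{u,u'\}$. Join $u$, these paths, the remaining terminals of $B^\circ$ and $u'$ in a chain by the theorem of Thomas and Wollan. A vertex that is needed as the end of two joining paths is first extended by an edge.
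\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:global}]
Every region $R$ is an $o(k)$-cell, so it has a core. If $|R|>1$, then there is a matching of size $k-o(k)$ between $R^\circ$ and $X$. Indeed, suppose that some vertex cover of these edges has size $k-\Omega(k)$. By \eqref{eq:conn} it contains $R^\circ$. Then every vertex of $R^\circ$ has $\Omega(k)$ neighbours in $X$, which gives too many edges.

These matchings, and the edges at the one-vertex regions, define a bipartite graph $H$ between the regions and $X$. After the deletion of $o(k)$ vertices of $H$, all degrees are $k+o(k)$. If $H$ expands, take $r=1$.

Otherwise, diagonalization gives a family $\mathcal S$ of regions, large and with large complement, such that all but $o(k^2)$ edges at $\mathcal S$ go to a set of at most $|\mathcal S|+o(k)$ vertices. As $H$ is almost regular, it splits into two parts with $o(k^2)$ edges between them. Each class of each part has at least $k-o(k)$ vertices, and there are at most $2k$ regions. So after $o(k)$ further deletions, both parts have minimum degree $k-o(k)$ and classes of size $k+o(k)$. They expand, and $|T|\le|\cR|+o(k)$. Take $r=2$. In both cases, choose $s$ large enough to bound all error terms.
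\end{proof}

\section{The Exact Count: Covering the Remaining Terminals}\label{sec:cover}

Fix the structure from Proposition~\ref{prop:global}. A \emph{handle} is a path with two distinct ends in $X$ and no inner vertex in $X$.

\begin{proposition}\label{prop:handles}
There are $o(k)$ disjoint handles and families $\cR_i'\subseteq\cR_i$ with $|\cR_i\setminus\cR'_i|=o(k)$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item The handles avoid the cores of all members of the $\cR'_i$. Every terminal not on a handle lies in the core of such a member or is a satellite of one.
\item The number $\ell_i$ of handle ends in $X_i$ is even, and $2|\cR'_i|+\ell_i\le2|X_i|$.
\item If $r=2$, then some handle joins $X_1$ to $X_2$.
\end{enumerate}
\end{proposition}

We choose an optimal cover in $G-X$, bound its number of ends by counting the edges at $X$, and then move these ends into $X$.

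\subsection*{An optimal cover}
Put $\varepsilon=10^{-3}$, $\lambda=1000s$ and $m_0=\lceil\sqrt{sk}\rceil$. Extend $\cR$ to a maximal family of disjoint $\lambda$-cells, and fix their cores. By \eqref{eq:conn} there are at most $|X|+O(s)$ of them. From now on, \emph{cell} means a member of this family.

The \emph{width} of a cell towards side $i$ is the size of a largest matching between its core and $X_i$. For a one-vertex cell it is the number of neighbours in $X_i$. By \eqref{eq:conn} and K\H onig's theorem, the widths of a cell sum to at least $k/4$. Assign each cell to a side of largest width. A cell \emph{admits} $i$ if its width towards $i$ is at least $k/20$. Members of $\cR_i$ admit only $i$.

On each side, if at least $m_0$ one-vertex cells are satellites of other cells, \emph{dismiss} $m_0$ of them. Otherwise dismiss all such cells. Dismissed cells no longer count as cells or cores.

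A vertex outside $X$ and the cores is \emph{$i$-heavy} if it has a fan of $\varepsilon k$ paths to distinct cores of side $i$, with no inner vertex in $X$ or in a core. Such a vertex lies in no $D_t$, since $|N(D_t)\setminus X|\le s$. In particular it is not a terminal. Let $Z_i$ be the set of $i$-heavy vertices if that set is small, and let $Z_i=\varnothing$ otherwise. Put $Z=\bigcup_iZ_i$. Let $V_0$ consist of the vertices outside $X$, $Z$ and the cores, and let $T_0$ consist of the terminals in $V_0$ that are not satellites.

A \emph{cover} is a family of disjoint \emph{pieces} that together contain $T_0$. Each piece has one of two forms.
\begin{itemize}
\item A \emph{loop}: a cycle, edge or vertex in $G[V_0]$ that meets $T_0$.
\item A nontrivial path with its interior in $V_0$. Each end lies in $T_0$, and is then called \emph{free}, or lies in a core.
\end{itemize}
We require that each core contains at most one end. If it contains one, its cell is \emph{matched}.

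\begin{lemma}\label{lem:private}
Suppose that a cover has the fewest pieces, and subject to this the most loops, among all covers with the same matched cells. Then it has $O(s)$ free ends and loops.
\end{lemma}

\begin{proof}
Let $a$ be a free end, or a vertex of $T_0$ on a loop. In the second case, open the loop into a path ending at $a$. Join all paths of the cover by virtual edges into one path ending at $a$, and mark $T_0$ and all ends. Apply Lemma~\ref{lem:rotate}, with $D$ equal to $D_a\cap V_0$ minus the other loops, to obtain a set $R_a$.

A cell meeting $D_a$ also meets $N(D_a)\setminus X$, so at most $s$ cores meet $D_a$. Also, at most $2s$ sections meet $N(D_a)$. Hence $h\le3s+3$. No vertex of $R_a$ is adjacent to another loop, since otherwise two pieces could be merged. If $a$ is a free end, then no vertex of $R_a$ is adjacent to another free end, since otherwise we could merge two pieces or gain a loop. Writing $\beta(W)=|N(W)\cap(V_0\cup Z)|$, we obtain $\beta(R_a)\le8s$.

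Among the subsets of $R_a$ containing $a$, let $W_a$ minimize $\beta$ and then have the fewest vertices. If $a,b$ are two free ends, or lie on different loops, then
$$\beta(W_a\setminus N[W_b])+\beta(W_b\setminus N[W_a])\le\beta(W_a)+\beta(W_b)$$
shows that $W_a\cap W_b=\varnothing$.

Delete from $W_a$ the $c_a$ vertices that are adjacent to a core with more than one vertex. The vertex $a$ remains, as it is not a satellite. By \eqref{eq:conn}, the remaining set sends at least $k-9s-c_a$ edges to $X$. For a disjoint family of sets $W_a$ we have $\sum c_a=O(sk)$. By Proposition~\ref{prop:global}(iii), these sets send at most $s|X|$ edges to $X$ in total. So the family has $O(s)$ members.
\end{proof}

For a cover with $n$ pieces, let $m_i$ be the number of matched cells of side $i$, with $m_2=0$ if $r=1$. Put $m=m_1+m_2$. Choose a cover maximizing
$$\Psi=\min\{m_1,m_0\}+\min\{m_2,m_0\}+\min\{m_1,m_2,m_0\}-n+m/4,$$
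and subject to this having the most loops. Lemma~\ref{lem:private} applies to it. Applying the same lemma with no matched cells gives $\Psi\ge-O(s)$. Since $n\ge m/2$, we get $m=O(m_0)=o(k)$.

Call a side \emph{spare} if at least $m_0$ of its cells are matched, or $m_0$ were dismissed. For an unmatched cell $B$, let $F(B)$ consist of $B^\circ$ and all adjacent components of the uncovered part of $G[V_0]$.

\begin{lemma}\label{lem:unmatched}
Suppose that side $i$ is not spare, and let $B$ range over its unmatched cells.
\begin{enumerate}[label=(\roman*)]
\item $F(B)$ is disjoint from, and not adjacent to, $F(B')$ for any other unmatched cell $B'$.
\item If some $F(B)$ is adjacent to a vertex of $V_0$ on a piece, then that piece joins two cores. On each piece, all such adjacencies involve a single vertex or a single $B$.
\item At most $2m_i+1$ pieces occur in (ii), and at most $2m_i+1$ matched cores are adjacent to some $F(B)$.
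\item Every $i$-heavy vertex lies in $Z_i$ and is adjacent to at least $\varepsilon k/2$ sets $F(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Matching $B$ increases $\Psi$ if it creates at most one more piece and no cell becomes unmatched. This proves (i). It also shows that $F(B)$ is adjacent to no loop and no free end.

Suppose that $F(B)$ is adjacent to an inner vertex $y$ of a path. If another vertex of $T_0$ lies on the path, then join $B$ to $y$ and cut the path between $y$ and the nearest such vertex. This increases $\Psi$. So the path joins two cores and has no vertex of $T_0$ other than possibly $y$. If two unmatched cells reach distinct inner vertices, we can split the path into two paths that match both. This proves (ii).

Part (iii) is clear if $m\le2m_i+1$. Otherwise the other side $j$ has $m_j\ge m_i+2$. Suppose that $F(B)$ is adjacent to a path with no end in a core of side $i$, or to a core matched by such a path. In the first case, let $B$ replace one end of the path. In the second, join $B$ to that core, and shorten the old path to its first vertex of $T_0$, or delete it if it has none. Two terms of $\Psi$ increase by one, and the other terms decrease by at most one in total. So only paths with an end in a core of side $i$, and the cores they match, can occur. This proves (iii).

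For (iv), follow each fan path of an $i$-heavy vertex $z$ from an unmatched core $B^\circ$ until it leaves $F(B)$. Apart from $o(k)$ cells $B$, it leaves at a vertex of $Z$ or at one of the $o(k)$ single vertices in (ii). The paths share only $z$, so $z$ is one of these vertices, and almost all paths leave at $z$. In particular, the set of $i$-heavy vertices is small.
\end{proof}

\subsection*{Counting ends}
We record the connections to $X$ that are still needed as \emph{tips}. An unmatched cell has two tips and a matched cell has one. These tips admit the same sides as the cell. Each free end is a tip. Each loop has two tips, namely two consecutive vertices of $T_0$ on it, which coincide if it has only one.

A tip $a\in T_0$ admits $i$ if it has a fan of $100s$ paths, with inner vertices in $D_a\cap V_0$, to $X_i$ and the cores of side $i$. A fan of $k$ paths from $a$ to $T-a$ gives at least $k-s$ such paths to $X$ and the cores. So every tip admits some side.

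For a set $I$ of sides, let $X_I$ and $Z_I$ be the corresponding unions, and let $m_I=\sum_{i\in I}m_i$. A tip is \emph{confined} to $I$ if it admits only sides in $I$. Let $n_I$ be the number of such tips, and put
$$\Delta_I=2|X_I|+2|Z_I|-n_I.$$
When $\{i,j\}=\{1,2\}$, a \emph{transfer} from $i$ is a pair $(B,y)$, where $B$ is an unmatched cell admitting only $i$ and $y\in X_j\cup(Z_j\setminus Z_i)$ is adjacent to $F(B)$.

\begin{lemma}\label{lem:count}
Suppose that no side in $I$ is spare. If $I$ consists of all sides, then $\Delta_I\ge0$. If $r=2$, $I=\{i\}$ and $\Delta_I\le0$, then there are $\max\{-\Delta_I,1\}$ transfers from $i$ with distinct cells and distinct vertices.
\end{lemma}

\begin{proof}
We count edges to $X_I\cup Z_I$ from three kinds of disjoint sets.

\smallskip\noindent\textbf{Matched cells.}
Consider a matched cell on a side in $I$. If its tip is confined to $I$, then \eqref{eq:conn} and K\H onig's theorem show that its core has at least $0.95k-o(k)$ neighbours in $X_I$. Otherwise it has at least $k/8$. In both cases, the core supplies $k/2$ edges for each confined tip and at least $k/8$ more.

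\smallskip\noindent\textbf{Unmatched cells.}
Let $B$ be unmatched, with its tips confined to $I$. Call a vertex of $F(B)$ a contact if it is adjacent to a matched core with more than one vertex. If $|B|=1$, then its vertex is not a contact, because $B$ was not dismissed. If $B$ has more than $\lambda$ contacts, or is the single cell of a piece in Lemma~\ref{lem:unmatched}(ii), put $F'(B)=B^\circ$. This set has at most $4\lambda$ neighbours outside $X$. Otherwise let $F'(B)$ be $F(B)$ without its contacts.

Each $F'(B)$ is nonempty, so it has at least $k$ neighbours. By Lemma~\ref{lem:unmatched}(iv), a vertex on a piece is adjacent to fewer than $2\varepsilon k$ of these sets. A matched core has at most $4\lambda$ neighbours outside $X$. So by Lemma~\ref{lem:unmatched}, the numbers of neighbours of the sets $F'(B)$ outside $X\cup Z$ sum to at most $(2m_I+1)(2\varepsilon k+o(k))$.

Every other neighbour lies in $X_I\cup Z_I$ or gives a transfer. For each $B$, select as many transfers as are needed to bring its count of neighbours in $X_I\cup Z_I$ up to $k$, or all its transfers if there are too few. Let $E$ be the total number selected. Each cell is in fewer than $k/10$ selected transfers, as $F'(B)$ has at least $0.95k-o(k)$ neighbours in $X_I$. The same bound holds for each vertex, by Proposition~\ref{prop:global}(iii) and Lemma~\ref{lem:unmatched}(iv). By K\H onig's theorem, there are at least $10E/k$ transfers with distinct cells and vertices.

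\smallskip\noindent\textbf{Free ends and loops.}
Let $e$ be the number of confined free ends. Let $a$ range over these ends and over one confined tip of each loop that has one. Repeat the construction of $R_a$ and $W_a$ in Lemma~\ref{lem:private}, with two changes to $D$. First, remove all sets $F(B)$. No vertex of $R_a$ is then adjacent to such a set, since matching $B$ would increase $\Psi$. Second, if some side $j$ is not in $I$, then $a$ does not admit $j$. Delete fewer than $100s$ vertices that separate $a$ from $X_j$ and the cores of side $j$, and keep only the component of $a$.

Now delete from each $W_a$ the vertices adjacent to a matched core that lies on a side in $I$ and has more than one vertex. If $a$ is on a loop, delete also $N[W_b]$ for every confined free end $b$. The resulting sets $W'_a\ni a$ are disjoint. Let $c_a$ be the number of new neighbours created by these deletions, so that $\sum c_a=O(s(m_I+e))$. Then $W'_a$ has at most $300s+c_a$ neighbours outside $X_I$.

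If $a$ is a free end, $W'_a$ therefore supplies at least $k-300s-c_a$ edges. If $a$ is on a loop and $c_a\le500s$, then $W'_a$ supplies more than $1.1k$ edges. Otherwise it would be a $\lambda$-cell, and it is disjoint from our maximal family because it has fewer than $k/4$ neighbours in cores. So every loop supplies at least $k-2c_a$ edges.

\smallskip
There are at most $k(|X_I|+|Z_I|)$ edges at $X_I\cup Z_I$. Summing the three contributions gives
\begin{equation}\label{eq:count}
\frac k2n_I+\frac k{10}(m_I+e)-E-3\varepsilon k\le k(|X_I|+|Z_I|).
\end{equation}
Hence $-\Delta_I\le2E/k+6\varepsilon$. If $I$ consists of all sides, then $E=0$, and so the integer $\Delta_I$ is non-negative. If $I=\{i\}$ and $\Delta_I<0$, then $10E/k\ge-\Delta_I$, as required.

Finally, suppose that $r=2$, $I=\{i\}$, $\Delta_I=0$ and there is no transfer from $i$. Then \eqref{eq:count} gives $m_i=e=0$. No loop was counted, as it would have supplied $0.1k$ further edges. So all but $3\varepsilon k$ edges at $X_i\cup Z_i$ go to the sets $F'(B)$. The union of $X_i\cup Z_i$ with these sets has at most $3\varepsilon k+o(k)$ neighbours and is disjoint from $X_j$. This contradicts \eqref{eq:conn}.
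\end{proof}

\subsection*{Attaching the ends}

\begin{proof}[Proof of Proposition~\ref{prop:handles}]
Label each tip with a side that it admits. Give each $z\in Z$ two \emph{slots}, each labelled with a side $i$ such that $z\in Z_i$. A slot will absorb one tip of a member of $\cR_i$. Accordingly, define the \emph{load} $L_i$ as the number of tips labelled $i$ minus the number of slots labelled $i$. The total load is even.

\smallskip\noindent\textbf{Step 1: balancing the loads.}
Suppose first that $r=1$. If the side is not spare, then $L_1\le2|X|$ by Lemma~\ref{lem:count}. If it is spare, we discard all slots, and $L_1\le2|X|+O(s)-m_0\le2|X|$.

Now let $r=2$. By Proposition~\ref{prop:global}, $|T_0|\le s/10$ and every labelling has $L_i\le2|X_i|+s$. A spare side has $L_i\le2|X_i|+s-m_0$. A \emph{move} from $i$ to $j$ relabels a tip from $i$ to $j$, relabels a slot from $j$ to $i$, or performs a transfer $(B,y)$. A transfer joins one tip of $B$ to $y$ through $F(B)$, and uses up one slot of $y$ if $y\in Z$. Each move shifts one unit of load from $i$ to $j$.

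If $L_i>2|X_i|$, then Lemma~\ref{lem:count} lets us reach $L_i=2|X_i|$ by at most $s$ moves. The other side is then not overloaded, either because it is spare or because $\Delta_{\{1,2\}}\ge0$. So we may assume that $L_i\le2|X_i|$ for both sides.

Say that there is a \emph{crossing} if a transfer has been performed, or if the two labels of some piece, unmatched cell or vertex of $Z$ differ. Here a path uses the tip of each cell that it matches. If there is no crossing, then both loads are even. Suppose in addition that $L_i=2|X_i|$. A relabelling move from $i$ exists if $\Delta_{\{i\}}>0$, and a transfer exists otherwise. Make this move. If side $j$ was full too, make a move from $j$ as well. As there was no crossing, the two moves concern different objects. We conclude that $L_i\le2|X_i|$ for both sides, and
\begin{equation}\label{eq:cross}
\text{there is a crossing, or $L_i\le2|X_i|-2$ for both sides.}
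\end{equation}

\smallskip\noindent\textbf{Step 2: a linear forest.}
Open every loop between its two tips. Add the vertices that have slots as trivial paths, and add the paths of the transfers. If $r=1$, join each vertex with slots to two unmatched members $B$ of $\cR$ through the sets $F(B)$, using distinct members throughout. This is possible by Lemma~\ref{lem:unmatched}.

Whenever a path ends in a core, continue it by Lemma~\ref{lem:cell} through the terminals of that core and through its uncovered satellites outside all cores, stopping inside the core. Run such a path also in every remaining core whose cell is not in $\cR$. For a one-vertex core, the vertex itself serves as this path. All other cores are \emph{untouched}. Whenever an end later enters an untouched core, we continue it in the same way, and the core ceases to be untouched.

We now have $o(k)$ disjoint paths. Each end has a label, and an end in $X_i$ has label $i$. The number of ends labelled $i$ has the parity of $L_i$.

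To \emph{move} an end $a$, mark all terminals on the paths and all ends, join the paths by virtual edges into one path ending at $a$, and apply Lemma~\ref{lem:rotate}. All other ends stay in place. If some path has ends with different labels, we can preserve this property. It is automatic when the loads are odd. When they are even, an Euler tour lets us choose the virtual edges between equal labels, with the first vertex labelled as $a$ is. Both labels occur, so after the move some path still has different labels at its ends.

\smallskip\noindent\textbf{Step 3: moving the ends into $X$.}
If $r=2$, first move each end that is a slot of some $z$, with $D$ consisting of $z$ and the inner vertices of its fan. There are only $o(k)$ marked vertices, by Proposition~\ref{prop:global}(iv). So the end can reach an untouched core on the side of its label. After this, for either value of $r$, the load $L_i$ equals twice the number of untouched cores of side $i$ plus the number of ends labelled $i$.

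Observe that an end in the core of a cell admitting $i$ can be moved to an unused vertex of $X_i$. Indeed, it has a fan of $k/20$ paths to $X_i$ through the core. Taking $D$ to be the core gives $h=o(k)$, and only $o(k)$ vertices of $X$ are used.

Next move each end $a\in T_0$, say with label $i$. Let $D$ be $D_a$ minus the untouched cores. If $r=2$, then at most $2s$ ends lie in $X$ at this stage, and at most $2s$ ends lie in cores meeting $D_a$. So $h\le9s$. Of the $100s$ paths showing that $a$ admits $i$, at most $18s$ meet $N(R)\cap D$, at most $2s$ end at a used vertex of $X$, and at most $s$ end outside $D_a\cup X$. Along any other path, the end reaches an unused vertex of $X_i$ or a core of side $i$. If that core was already in use, send the end on to $X_i$ at once. If it was untouched, then $L_i$ drops by two. If $r=1$, the same argument works with a fan of $k-s$ paths and $h=o(k)$.

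Finally, move the ends that lie in cores. All paths are now handles. Let $\cR'_i$ consist of the cells of side $i$ with untouched cores. Then $L_i=2|\cR'_i|+\ell_i$, and the proof is complete if $r=1$.

\smallskip\noindent\textbf{Step 4: parity and connectivity for $r=2$.}
We can add one end on each side as follows. Contract the unused vertices of $X_i$ and the untouched cores of side $i$ to a single vertex $h_i$. Join $h_2$, the handles and $h_1$ into a path by virtual edges. Apply Lemma~\ref{lem:rotate}, with $D$ consisting of $h_1$ and all vertices outside $X$ and the untouched cores. By $k$-connectivity, either $h_1$ and $h_2$ are adjacent, or $k-o(k)$ internally disjoint paths through $D$ join them. Since $h=o(k)$, the path can be closed to a cycle. Delete the virtual edges, and replace each $h_i$ by an unused vertex of $X_i$, or by a path through an untouched core to such a vertex. Each load changes by exactly one.

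If both loads are odd, do this once, with virtual edges that join vertices of the same side. The loads become even and stay within their bounds, and some handle joins the two sides. If both loads are even and no handle joins the sides, then by \eqref{eq:cross} both are at most $2|X_i|-2$. One application makes them odd, and a second finishes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

An $n$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$. We need the following result from~\cite{KOT}.

\begin{theorem}[K\"uhn, Osthus and Treglown]\label{thm:KOT}
For every $\eta>0$, every sufficiently small $\tau>0$ and every $0<\nu\le\tau$, the following holds for all large $n$. Every $n$-vertex robust $(\nu,\tau)$-outexpander with all in- and out-degrees at least $\eta n$ has a Hamilton cycle.
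\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the handles and the families $\cR'_i$ from Proposition~\ref{prop:handles}. Choose $X'_i\subseteq X_i$ of size $|\cR'_i|+\ell_i/2$ containing all handle ends in $X_i$. The subgraph of $H_i$ on $\cR'_i$ and $X'_i$ omits only $o(k)$ vertices. So it expands and has minimum degree $k-o(k)$.

Suppose that the handle ends in $X_i$ are paired by some given paths. Orient these paths, and set $\pi(x)=x'$ if one of them runs from $x$ to $x'$. Set $\pi(x)=x$ for every $x\in X'_i$ that is not an end. By expansion, the degree bound and Hall's theorem, $H_i$ has a perfect matching $R\mapsto x(R)$ between $\cR'_i$ and the domain of $\pi$. Draw an edge from $R$ to $R'\ne R$ whenever $\pi(x(R))$ is adjacent to $R'$ in $H_i$. The reverse of this digraph satisfies the hypotheses of Theorem~\ref{thm:KOT}. Hence the given paths and some edges of $H_i$ form a single cycle through all of $\cR'_i$.

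If $r=1$, apply this to the handles. If $r=2$, then the handles form a connected Eulerian multigraph on the two sides. So we can pair the ends in $X_2$ by temporary edges in such a way that the handles combine into paths with both ends in $X_1$. Apply the argument to side 1 and these paths. Deleting the temporary edges leaves paths with both ends in $X_2$, and we apply the argument to side 2.

In both cases we obtain one cycle through all handles and all members of the $\cR'_i$. By Proposition~\ref{prop:global}(iii) and Lemma~\ref{lem:cell}, we may replace each member in turn by a path through the terminals of its core and through its uncovered satellites outside these cores. This gives a cycle of $G$ containing $T$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that $f(k)\ge2k$ for large $k$, and the main remaining problem is to find the correct constant. Is the construction of McCuaig and Rosenfeld asymptotically optimal, so that $f(k)=(6+o(1))k$ when $4$ divides $k$? Proposition~\ref{prop:hop} and Lemma~\ref{lem:union} use only that $|T|=O(k)$, so they apply throughout the relevant range. Beyond $2k$, however, the tight set may contain many terminals, and there may be more than two sides to balance and connect.

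It would also be interesting to know whether $f(k)\ge2k$ holds for every $k\ge3$. This is true for $k=3$ and $k=4$ by~\cite{HMPT,Holton}.

\end{document}
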